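\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\vx}{\mathbf x}
\newcommand{\vz}{\mathbf z}

\title{A Short Proof of Quenching by Cellular Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fannjiang, Kiselev and Ryzhik proved that a cellular flow with small cells
extinguishes an ignition reaction of initial width $L_0$ once its amplitude
exceeds $CL_0^4\ln L_0$, and that a flow with large cells need not do so at
any amplitude. We give short, self-contained proofs of both statements. The
argument yields the amplitude $CL_0^4$, first obtained by Zlato\v s, and a
critical cell size that is independent of the ignition temperature. It uses
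neither probability nor homogenization. We bound the initial data by a
superposition of Bloch waves, and find the decay rate of each wave from the
energy identity and one explicit test function.
\end{abstract}

\section{Introduction}

Stirring a burning gas spreads its heat over a larger volume. If the reaction
needs a minimal temperature, and the spreading is faster than the chemistry,
the flame may go out. This effect is called quenching. For a fluid at rest,
Kanel \cite{Kanel} showed that small hot regions die out while large ones
grow. The shear flows that can extinguish arbitrarily large hot regions were
identified in \cite{CKR,KZ}. Cellular flows are harder to analyze, since heat
can leave a cell only by diffusing through a thin layer along its boundary.
Fannjiang, Kiselev and Ryzhik \cite{FKR} found that the outcome for these
flows is decided by the size of the cells. Our purpose is to give an
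elementary proof of their result.

The temperature is governed by the equation
\begin{equation}\label{main}
T_t+Au\cdot\nabla T=\Delta T+Mf(T),\qquad T(0,\vx)=T_0(\vx)\in[0,1],
\end{equation}
where $\vx=(x,y)$ lies in the strip $D=\Rm\times[-\pi l,\pi l]$ and $T$ is
bounded and $2\pi l$-periodic in $y$. Here $M>0$, and $f$ is a Lipschitz
function on $[0,1]$ with an ignition temperature $\theta_0\in(0,1)$:
\[
f=0\ \hbox{ on }[0,\theta_0]\cup\{1\},\qquad
f>0\ \hbox{ on }(\theta_0,1),\qquad f(T)\le T.
\]
The flow has amplitude $A$ and profile
\begin{equation}\label{flow}
u=(h_y,-h_x),\qquad h(x,y)=l\sin\frac xl\,\sin\frac yl .
\end{equation}
Its cells are the squares of side $\pi l$ cut out by the lines on which $h=0$.

When the cells are large compared to the laminar front width $M^{-1/2}$, a
single burning cell ignites the whole strip.

\begin{theorem}\label{thm1}
There is a constant $C_f$, depending only on $f$, with the following property.
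If $l\ge C_fM^{-1/2}$ and $T_0=1$ on $[0,\pi l]^2$, then for every $A\in\Rm$
the solution of (\ref{main}) converges to $1$ locally uniformly as
$t\to+\infty$.
\end{theorem}
The dependence on $f$ cannot be avoided, because only the product $Mf$ enters
the equation. The main result concerns small cells.

\begin{theorem}\label{thm2}
There are universal constants $c_0,K>0$ with the following property. Let
$l\le l_0=c_0M^{-1/2}$, and let $T_0$ vanish for $|x|>L_0$. If
\[
A\ge A_0(L_0)=\frac{K}{\theta_0^8\,l}\,\max\Big(2,\frac{L_0}{l}\Big)^4,
\]
then the solution of (\ref{main}) converges to $0$ uniformly in $D$ as
$t\to+\infty$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{FKR}, where the bound on the amplitude
is $C(l)L_0^4\ln L_0$. The proof given there controls the oscillation of the
temperature along streamlines outside a set of exceptional times, compares
neighboring cells, and then studies the heating of one cell through exit time
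estimates. The logarithm was removed by Zlato\v s \cite{Z}. His approach goes
through a probabilistic comparison of short time and effective diffusivities,
and takes as an input the $\sqrt A$ asymptotics of the latter
\cite{FP,Koralov}. It covers all symmetric non-degenerate periodic cellular
flows, with a critical cell size that may depend on $\theta_0$. We treat only
the flow (\ref{flow}) of \cite{FKR}, and make use of its explicit form. The
scale $A\sim L_0^4$ also separates the homogenization and averaging regimes of
the linear problem \cite{IKNR}, and related mixing time bounds were obtained
by coupling in \cite{IZ}.

We deduce Theorem \ref{thm2} from an estimate for the equation without
reaction.

\begin{theorem}\label{thm3}
Let $A>0$ and $L_0\ge2l$. Suppose that $\phi$ is the bounded solution of
$\phi_t+Au\cdot\nabla\phi=\Delta\phi$ whose initial data take values in
$[0,1]$ and vanish for $|x|>L_0$. Then
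\begin{equation}\label{linear}
\|\phi(t)\|_{L^\infty}\le
C_*\Big(e^{-c_*t/l^2}+\frac{L_0}{(Al)^{1/4}\sqrt t}\Big)
\quad\hbox{for all }t>0,
\end{equation}
with universal constants $C_*\ge1$ and $0<c_*\le1$.
\end{theorem}
The first term accounts for the heat that has not yet left its cell, and the
second for spreading with diffusivity $\sqrt{Al}$.

The idea of the proof, for $l=1$, is to follow the solutions with initial data
$e^{i\xi x}$. Each of them is determined by its values on one period square.
If such a wave loses little energy during a unit of time, it is nearly
constant on that square. On the other hand, its values on the two vertical
sides differ by the factor $e^{2\pi i\xi}$. Testing the equation against
$he^{-Ah^2}\cos y$ shows that maintaining this difference dissipates energy at
a rate at least of order $\sqrt A\,\xi^2$. This one identity replaces all of
the boundary layer analysis.

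Several ingredients are borrowed. The reduction to the linear equation and the
use of the argument of Nash \cite{Nash} are as in \cite{CKR,FKR}. Test
functions concentrated in a layer of width $A^{-1/2}$ underlie the bounds on
the effective diffusivity in \cite{FP,Heinze}, and averages of the temperature
in adjacent cells were compared in \cite{KR}. Bloch waves are a classical tool
for periodic problems \cite{BLP}. Exponential decay is derived from the
dissipation over a time interval, as in variational hypocoercivity
\cite{AAMN}, and the final superposition is the one behind Esseen's
concentration inequality \cite{Esseen}. The contribution of this paper is the
identity in Lemma \ref{lem-layer} and its use in Lemma \ref{lem-bloch}. The
only facts we use without proof are basic linear and semilinear parabolic
theory (fundamental solutions, regularity and the comparison principle), and
the Poincar\'e and trace inequalities on a square.

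Section \ref{sec-large} contains the proof of Theorem \ref{thm1}. Section
\ref{sec-small}, which can be read independently, contains the proofs of
Theorems \ref{thm3} and \ref{thm2}. In both sections we measure length in
units of $l$ and time in units of $l^2$. Equation (\ref{main}) then becomes
\begin{equation}\label{scaled}
T_t+au\cdot\nabla T=\Delta T+\mu f(T),\qquad a=Al,\quad \mu=Ml^2,
\end{equation}
with $h=\sin x\sin y$ and $D=\Rm\times[-\pi,\pi]$. We write
$\cC=[0,\pi]^2$ for the basic cell. The letters $C$ and $c$ stand for positive
universal constants that may change from line to line. In particular, they
never depend on $a$.

\section{Persistence of reaction in large cells}\label{sec-large}

As in \cite{FKR}, we start from a stationary sub-solution that is a function
of $h$ and is logarithmic near the boundary of the cell. Its exact shape near
the center is irrelevant.

\begin{lemma}\label{lem-sub}
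There exist $\mu_f>0$ and a smooth function $\Phi:\cC\to[0,1)$, both depending
only on $f$, such that $\Phi=0$ on $\partial\cC$, $\max\Phi>\theta_0$,
$u\cdot\nabla\Phi=0$, and $\Delta\Phi+\mu f(\Phi)\ge0$ for all $\mu\ge\mu_f$.
\end{lemma}
{\bf Proof.} Let $v=-\ln(1-h)$. Since $\Delta h=-2h$ and
$|\nabla h|^2=\sin^2x+\sin^2y-2h^2$, away from the center of $\cC$ we have
\[
\Delta v=\frac{|\nabla h|^2-2h(1-h)}{(1-h)^2}
=\frac{(\sin x-\sin y)^2}{(1-h)^2}\ge0 .
\]
Fix $\theta_0<\theta_1<\theta_2<1$ and a smooth non-decreasing function $G$
with $G(s)=s$ for $s\le\theta_1$ and $G(s)=\theta_2$ for $s\ge1$. The function
$\Phi=G(v)$ equals $\theta_2$ near the center, so it is smooth on $\cC$. Where
$v\le\theta_1$ we have $\Delta\Phi=\Delta v\ge0$, and elsewhere
$\Phi\in[\theta_1,\theta_2]$. Hence we may take
$\mu_f=\|\Delta\Phi\|_{L^\infty}/\min_{[\theta_1,\theta_2]}f$. $\Box$

\medskip\noindent
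{\bf Proof of Theorem \ref{thm1}.} Set $C_f=\sqrt{\mu_f}$, extend $\Phi$ by
zero to $D$, and let $\Psi$ solve (\ref{scaled}) with the initial data $\Phi$.
Then $0\le\Psi\le T\le1$. Comparison in $\cC$ gives $\Psi(s)\ge\Phi$ for all
$s\ge0$, and therefore $\Psi(t+s)\ge\Psi(t)$. By parabolic regularity, $\Psi$
converges locally uniformly to a classical stationary solution $W$ with
$\Phi\le W\le1$. It remains to show that $W\equiv1$.

The function $w=1-W$ takes values in $[0,1]$ and satisfies
$\Delta w-au\cdot\nabla w\ge0$. Multiply this inequality by $\zeta^2w$, where
$\zeta(x)=(1-|x|/R)_+$, and integrate over $D$. The drift contributes
\[
-a\int_D\zeta^2w\,u\cdot\nabla w=a\int_D\zeta\zeta'h_yw^2
=-2a\int_D\zeta\zeta'hww_y,
\]
so that
\[
\int_D\zeta^2|\nabla w|^2\le-2\int_D\zeta\zeta'w\,(w_x+ahw_y)
\le2(1+|a|)\int_D|\zeta'|\,\zeta|\nabla w| .
\]
The Cauchy--Schwarz inequality now gives
$\int_D\zeta^2|\nabla w|^2\le C(1+|a|)^2/R$. Letting $R\to\infty$, we see that
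$W$ is constant. Thus $f(W)=0$, and as $W\ge\max\Phi>\theta_0$, we obtain
$W\equiv1$. $\Box$

\section{Quenching in small cells}\label{sec-small}

Throughout this section $a>0$, and $P_t$ denotes the solution operator of
\begin{equation}\label{ad}
g_t+au\cdot\nabla g=\Delta g
\end{equation}
acting on bounded, possibly complex, functions on $\Rm^2$. It is given by a
non-negative kernel of unit mass, and it commutes with translations by
$2\pi{\mathbb Z}^2$. We write $\|\cdot\|$ for the $L^2$ norm on the period
square $\Pi=[0,2\pi]^2$.

We first record a standard smoothing estimate. Then we derive the boundary
layer identity, use it to show that Bloch waves decay, and add the waves up.

\subsection{A smoothing estimate}

\begin{lemma}\label{lem-nash}
If $G$ is bounded and $2\pi$-periodic in both variables, then
$\|P_1G\|_{L^\infty}\le C\|G\|$.
\end{lemma}
{\bf Proof.} Fix $\vx$ and write
$P_tG(\vx)=\int_\Pi p(t,\vz)G(\vz)\,d\vz$, where $p$ is the fundamental
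solution on the torus. It is non-negative, has unit mass, and solves
(\ref{ad}) with $u$ replaced by $-u$. The function $v=p-(2\pi)^{-2}$ has mean
zero and $L^1$ norm at most $2$, so its Fourier coefficients are bounded by
$C$. Splitting the Parseval sum at frequency $R$ gives
$\|v\|^2\le CR^2+R^{-2}\|\nabla v\|^2$ for every $R>0$, whence
$\|v\|^2\le C\|\nabla v\|$. As $u$ is incompressible,
\[
\frac{d}{dt}\|v\|^2=-2\|\nabla v\|^2\le-c\|v\|^4 .
\]
Therefore $\|v(t)\|^2\le1/(ct)$ and $\|p(1)\|\le C$. The claim follows from
the Cauchy--Schwarz inequality. $\Box$

\subsection{The boundary layer identity}

Let $\Omega=[0,2\pi]\times[0,\pi]$ be the lower half of $\Pi$, and define
\[
\psi=2he^{-ah^2}\cos y,\qquad V=\big(e^{-ah^2}\sin y,\,0\big)-\nabla\psi .
\]

\begin{lemma}\label{lem-layer}
We have $\|\psi\|+\|V\|\le Ca^{-1/4}$, and every smooth solution of (\ref{ad})
satisfies
\begin{equation}\label{identity}
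\int_0^\pi\big[g(t,2\pi,y)-g(t,0,y)\big]\sin y\,dy
+\frac{d}{dt}\int_\Omega\psi g=\int_\Omega V\cdot\nabla g .
\end{equation}
\end{lemma}
{\bf Proof.} Since $u\cdot\nabla h=0$ and $u\cdot\nabla\cos y=h_x\sin y$, the
derivative of $\psi$ along the flow is an exact derivative in $x$:
\[
au\cdot\nabla\psi=2ahh_xe^{-ah^2}\sin y=-\partial_x\big(e^{-ah^2}\sin y\big).
\]
Multiply (\ref{ad}) by $\psi$, which vanishes on $\partial\Omega$, and
integrate by parts to get
\[
\frac{d}{dt}\int_\Omega\psi g=-\int_\Omega\nabla\psi\cdot\nabla g
-\int_\Omega g\,\partial_x\big(e^{-ah^2}\sin y\big).
\]
Integrating the last term by parts in $x$, and using $h=0$ at $x=0$ and
$x=2\pi$, we obtain (\ref{identity}).

To bound $\psi$ and $V$, note that
\[
\nabla\psi=2e^{-ah^2}\big[(1-2ah^2)\cos y\,\nabla h-(0,h\sin y)\big].
\]
Both $|h|$ and $|\nabla h|$ are at most $|\sin x|+|\sin y|$, and
$(1+2s)^2e^{-s}\le C$ for $s\ge0$. Hence
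\begin{equation}\label{pointwise}
|\psi|^2+|V|^2\le C(\sin^2x+\sin^2y)\,e^{-ah^2}.
\end{equation}
As $\sin x\ge2x/\pi$ on $[0,\pi/2]$, for each $y$ we have
\[
\int_0^{2\pi}\sin^2y\,e^{-ah^2}dx
\le4\sin^2y\int_0^\infty e^{-4ax^2\sin^2y/\pi^2}dx\le Ca^{-1/2}.
\]
The same bound holds with $x$ and $y$ exchanged, so the integral of
(\ref{pointwise}) over $\Pi$ is at most $Ca^{-1/2}$. $\Box$

\subsection{Decay of Bloch waves}

\begin{lemma}\label{lem-bloch}
Let $0<|\xi|\le1/2$ and $\kappa=\min(1,\sqrt a\,\xi^2)$. The solution $g$ of
(\ref{ad}) with the initial data $e^{i\xi x}$ satisfies
\[
\|g(t)\|_{L^\infty}\le Ce^{-c\kappa t}\quad\hbox{for all }t\ge0 .
\]
\end{lemma}
{\bf Proof.} By translation invariance,
\begin{equation}\label{bloch}
g(t,x+2\pi,y)=e^{2\pi i\xi}g(t,x,y),\qquad g(t,x,y+2\pi)=g(t,x,y).
\end{equation}
In particular, $|g|^2$ and $\bar g\nabla g$ are periodic, and so
$\frac{d}{dt}\|g\|^2=-2\|\nabla g\|^2$. Let
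\begin{equation}\label{energy}
E^2=\int_0^1\|\nabla g\|^2dt=\frac12\big(\|g(0)\|^2-\|g(1)\|^2\big),
\qquad E\ge0 .
\end{equation}
We will prove that $\|g(1)\|\le C\kappa^{-1/2}E$.

First we show that $g$ is close to a constant. Consider a cell average and an
edge average,
\[
m(t)=\frac14\int_\cC hg,\qquad b(t)=\frac12\int_0^\pi g(t,0,y)\sin y\,dy .
\]
Both weights have unit mass. By the Poincar\'e and trace inequalities on
$\Pi$, each of $m$ and $b$ differs from the mean of $g$ over $\Pi$ by at most
$C\|\nabla g\|$, and
\[
\|g-m\|+|b-m|\le C\|\nabla g\| .
\]
Since $h=0$ on $\partial\cC$ and $u\cdot\nabla h=0$, the drift drops out of
the equation for $m$:
\[
m'(t)=-\frac14\int_\cC\nabla h\cdot\nabla g .
\]
Thus $m(t)$ stays within $CE$ of $m_0=m(0)$ for $0\le t\le1$, and consequently
\begin{equation}\label{close}
\int_0^1\big(\|g-m_0\|+|b-m_0|\big)\,dt\le CE .
\end{equation}

Next we show that the constant $m_0$ is small. In view of (\ref{bloch}),
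identity (\ref{identity}) can be written as
\[
2(e^{2\pi i\xi}-1)\,b=\int_\Omega V\cdot\nabla g
-\frac{d}{dt}\int_\Omega\psi\,(g-m_0).
\]
Multiply this by $\chi(t)=6t(1-t)$ and integrate over $[0,1]$, moving the time
derivative onto $\chi$. Using $|e^{2\pi i\xi}-1|\ge4|\xi|$, the bounds of
Lemma \ref{lem-layer}, and (\ref{close}), we find
\[
|\xi|\,\Big|\int_0^1\chi b\,dt\Big|
\le C\int_0^1\big(\|V\|\,\|\nabla g\|+\|\psi\|\,\|g-m_0\|\big)\,dt
\le Ca^{-1/4}E .
\]
As $\int_0^1\chi\,dt=1$, this and (\ref{close}) give
\[
|m_0|\le C\big(1+a^{-1/4}|\xi|^{-1}\big)E\le C\kappa^{-1/2}E .
\]
The norm $\|g(t)\|$ does not increase, so by (\ref{close}) once more,
\[
\|g(1)\|\le\int_0^1\|g\|\,dt\le2\pi|m_0|+CE\le C\kappa^{-1/2}E,
\]
as claimed.

Together with (\ref{energy}), this yields
$\|g(0)\|^2\ge(1+c\kappa)\|g(1)\|^2$. We have used only (\ref{ad}) and
(\ref{bloch}), so the same inequality holds on every unit time interval. Since
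$\kappa\le1$ and $\|g(0)\|=2\pi$, it follows that
$\|g(t)\|\le Ce^{-c\kappa t}$. Finally, $|g|$ is periodic, and for $t\ge1$
Lemma \ref{lem-nash} gives
\[
|g(t)|\le P_1|g(t-1)|\le C\|g(t-1)\|\le Ce^{-c\kappa t}.
\]
For $t\le1$ it suffices to note that $|g|\le1$. $\Box$

\subsection{Proofs of Theorems \ref{thm3} and \ref{thm2}}

{\bf Proof of Theorem \ref{thm3}.} In the rescaled variables the initial data
vanish for $|x|>L$, where $L=L_0/l\ge2$. The Fej\'er kernel
\[
F(x)=L\int_{-1/L}^{1/L}(1-L|\xi|)\,e^{i\xi x}d\xi
=\Big(\frac{\sin(x/2L)}{x/2L}\Big)^2
\]
is non-negative, and $F(x)\ge\cos1>1/2$ for $|x|\le L$. Hence
$0\le\phi(0)\le2F$, and Lemma \ref{lem-bloch} implies
\[
0\le\phi(t)\le2P_tF\le2L\int_{-1/L}^{1/L}\big|P_te^{i\xi x}\big|\,d\xi
\le CL\int_{-1/L}^{1/L}\big(e^{-ct}+e^{-c\sqrt a\,\xi^2t}\big)\,d\xi .
\]
Extending the Gaussian integral to the whole line, we arrive at
\begin{equation}\label{linear-scaled}
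\|\phi(t)\|_{L^\infty}\le C_*\Big(e^{-c_*t}+\frac{L}{a^{1/4}\sqrt t}\Big),
\end{equation}
where we may assume $C_*\ge1$ and $c_*\le1$. This is (\ref{linear}) in the
original variables. $\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{thm2}.} Take $c_0=\sqrt{c_*/2}$, $K=(4C_*^2)^4$ and
$L=\max(2,L_0/l)$. The hypotheses then read
\[
\mu\le\frac{c_*}{2},\qquad a^{1/4}\ge\frac{4C_*^2L}{\theta_0^2}.
\]
Let $\phi(t)=P_tT_0$. Since $f(T)\le T$, the comparison principle gives
$T(t)\le e^{\mu t}\phi(t)$. Define $t_0$ by $e^{c_*t_0/2}=2C_*/\theta_0$. Then
$t_0\ge2\ln2>1$, and (\ref{linear-scaled}) shows that
\[
\|T(t_0)\|_{L^\infty}\le C_*e^{-c_*t_0/2}+C_*e^{c_*t_0/2}\frac{L}{a^{1/4}}
=\frac{\theta_0}{2}+\frac{2C_*^2L}{\theta_0\,a^{1/4}}\le\theta_0 .
\]
The constant $\theta_0$ solves (\ref{scaled}), so $T\le\theta_0$ and $f(T)=0$
at all later times. Therefore, for $t\ge t_0$,
\[
0\le T(t)=P_{t-t_0}T(t_0)\le e^{\mu t_0}\phi(t),
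\]
and the right side tends to zero uniformly by (\ref{linear-scaled}). $\Box$

\end{document}
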